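\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sT}{\mathsf T}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\wtto}{\xrightharpoonup{2}}
\newcommand{\stto}{\xrightarrow{2}}
\DeclareMathOperator{\sym}{sym}
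\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Homogenized von K\'arm\'an shells of general shape\\ in the regime $h\ll\e^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the von K\'arm\'an limit of a nonlinearly elastic shell of thickness $h$ whose material oscillates with period $\e$, in the regime $h\ll\e^2$. So far this limit was known for plates and for convex shells. For an arbitrary midsurface of class $C^m$, $m\ge3$, we identify it in the range $\e^{3-1/(m-1)}\lesssim h\ll\e^2$. The exponent is optimal: beyond it the $\Gamma$-limit can fail to exist. For a generic orientation of the period lattice the same limit is valid for all $h\ll\e^2$, provided the set of flat points has negligible boundary. For real analytic surfaces we identify the limit for every orientation and every scaling $h=\e^\alpha$, $\alpha>2$. Two further critical scalings appear, $h\sim\e^3$ for hyperbolic and $h\sim\e^4$ for developable shells, at which the cell problems become coupled along asymptotic curves.
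\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the von K\'arm\'an theory of shells made of a periodic composite. For homogeneous materials, the rigorous passage from three dimensional nonlinear elasticity to theories of this kind rests on the rigidity estimate of Friesecke, James and M\"uller \cite{FJM02}. The von K\'arm\'an plate was obtained in \cite{FJM06}, and the von K\'arm\'an shell by Lewicka, Mora and Pakzad \cite{LMP}. Dimension reduction was combined with homogenization in \cite{NV} for von K\'arm\'an plates, and in \cite{HNV,Vel,CC,HV18} for plates and convex shells in the bending regime.

Hornung and Vel\v{c}i\'c \cite{HV} considered the functionals
\begin{equation}\label{intro}
\frac1{h^5}\int_{S^h}W_\e(z,\nabla u(z))\,dz,\qquad u\in H^1(S^h;\R^3),
\end{equation}
where $S^h$ is the shell of thickness $h$ around a $C^3$ surface $S=\psi(\omega)$, and $W_\e$ is $\e$-periodic in the chart $\psi$. Their main theorem identifies the $\Gamma$-limit of \eqref{intro} for arbitrary $S$ when $h\gg\e^2$ or $h\sim\e^2$. In the remaining regime $h\ll\e^2$ they treat convex shells and leave general surfaces open. The later work \cite{DFHP} on multiscale bending shells also assumes convexity in this regime.

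The difficulty is the following. A corrugation with wave vector $2\pi k/\e$, $k\in\Z^2$, and with bending strain of order one stretches the surface by an amount of order $\e^2a_k$. Here $a_k$ is the second fundamental form evaluated along the crests. Only a stretching of order $h$ is allowed. So the corrugation must live on the set $\{a_k=0\}$, where the crests are asymptotic curves. This set is empty for convex shells and is everything for plates, but in general it can be a complicated closed set. Our results are as follows.

\begin{itemize}
\item For \emph{every} $\psi\in C^m$ the $\Gamma$-limit exists when $\e^{3-1/(m-1)}\lesssim h\ll\e^2$, and it is given by a cell formula. Under the regularity assumed in \cite{HV}, this is the range $\e^{5/2}\lesssim h\ll\e^2$. If the set of flat points has negligible boundary, the same formula holds for \emph{all} $h\ll\e^2$, except for countably many orientations of the lattice (Theorem \ref{T1}).
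\item The exponent $3-1/(m-1)$ is optimal for every $m$. Beyond it, \eqref{intro} need not have a $\Gamma$-limit, even for an isotropic laminate on a surface of negative curvature. For $C^\infty$ surfaces the threshold is $3$ (Theorem \ref{T2}). Thus no theorem can cover all surfaces in the whole regime $h\ll\e^2$.
\item For a class of charts containing all real analytic ones we also treat the exceptional orientations (Theorem \ref{T3}). The limit changes at $h\sim\e^3$ for hyperbolic shells and at $h\sim\e^4$ for developable ones. At and below these scalings the correctors obey differential equations along asymptotic curves, and the limit can be nonlocal.
\end{itemize}

For analytic charts one case is not covered. It occurs when the orientation is exceptional, the Gauss curvature vanishes somewhere but not identically, and, in addition, $h$ is not bounded below by any power of $\e$.

The reduction to a two-scale problem on the surface follows \cite{FJM06,LMP,HV}. We then analyze the linearized Gauss and Codazzi equations one Fourier mode at a time. A dependence on rational directions was found earlier for the bending of plates, by Neukamm and Olbermann \cite{NO} and by Cherdantsev and Cherednichenko \cite{CC}. Waves along asymptotic curves with wavelengths $h^{1/3}$ and $h^{1/4}$ are classical in shell buckling \cite{TS} and underlie the sharp Korn inequalities of \cite{GH,Har}. The ansatz in Section \ref{S6} is of this type. The counterexample uses two classical ideas from Fourier analysis, namely Cantor measures whose Fourier transform does not decay and Wiener's averaging argument, see \cite{Zyg}.

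Section \ref{S2} contains the geometric setting and Section \ref{S3} the statements. Sections \ref{S4} and \ref{S5} prove the lower and the upper bound of Theorem \ref{T1}. Section \ref{S6} proves Theorem \ref{T3}, and Section \ref{S7} proves Theorem \ref{T2}.

\subsection*{Notation}

Throughout, $\e=\e(h)\to0$ and $h/\e^2\to0$ as $h\to0$. We write $a\lesssim b$ for an inequality up to a factor independent of $h$. Repeated indices are summed from $1$ to $2$. For symmetric $2\times2$ matrix fields, $\curl\curl q=\dd_{22}q_{11}-2\dd_{12}q_{12}+\dd_{11}q_{22}$. We set $\Y=\R^2/\Z^2$; a dot, as in $\dot L^2(\Y)$, indicates mean value zero. The Fourier coefficients of $f\in L^2(\omega\times\Y)$ are $f_k(x)=\int_\Y f(x,y)e^{-2\pi ik\cdot y}dy$. Weak and strong two-scale convergence \cite{Ngu,All} with respect to $y=x/\e$ are denoted by $\wtto$ and $\stto$. Finally, $\rho_r$ is an even standard mollifier supported in the disc of radius $r$.

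\section{Geometric preliminaries}\label{S2}

Let $\omega\subset\R^2$ be a bounded domain with $C^3$ boundary, and let $\psi\in C^m(\overline\omega;\R^3)$ be an embedding, $3\le m\le\infty$. All fields on $S=\psi(\omega)$ are written as functions of $x\in\omega$. We set
\[
\tau_i=\dd_i\psi,\qquad J=|\tau_1\wedge\tau_2|,\qquad n=J^{-1}\tau_1\wedge\tau_2,\qquad A_{ij}=\dd_in\cdot\tau_j .
\]
Then $\dd_{ij}\psi=\Gamma^l_{ij}\tau_l-A_{ij}n$, the Gauss curvature is $K=J^{-2}\det A$, and the Codazzi equations read
\begin{equation}\label{codazzi}
\dd_1A_{2j}-\dd_2A_{1j}=\Gamma^l_{1j}A_{2l}-\Gamma^l_{2j}A_{1l},\qquad j=1,2.
\end{equation}
The tangent basis dual to $(\tau_1,\tau_2)$ is $(\tau^1,\tau^2)$, and $\iota(M)=M_{ij}\tau^i\otimes\tau^j$ for $M\in\R^{2\times2}$.

\subsection{Displacements and compatibility equations}

For $V:\omega\to\R^3$ we define
\[
q_V=\sym(\nabla\psi^T\nabla V),\qquad (b_V)_{ij}=n\cdot(\dd_{ij}V-\Gamma^l_{ij}\dd_lV),\qquad (dV)^2=\nabla V^T\nabla V.
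\]
If $q_V=0$, then $V$ is an \emph{infinitesimal bending}. The matrix field $\Xi_V$ given by $\Xi_V\tau_i=\dd_iV$ and $\Xi_Vn=-(n\cdot\dd_iV)\tau^i$ satisfies $\sym\Xi_V=\iota(q_V)$. If $V=v_l\tau^l+wn$, then
\begin{equation}\label{split}
q_V=Dv+wA,\qquad\text{where }(Dv)_{ij}=\tfrac12(\dd_iv_j+\dd_jv_i)-\Gamma^l_{ij}v_l,
\end{equation}
and the product rule gives
\begin{equation}\label{bw}
|b_V-\nabla^2w|\lesssim|V|+|\nabla V|.
\end{equation}

The symbol $\DD$ will stand for linear differential operators of order at most one with $C^1$ coefficients determined by $\psi$. They may change from line to line.

\begin{lemma}\label{GC}
Let $V\in H^2_\loc(\omega;\R^3)$, $q=q_V$ and $b=b_V$. Then, in the sense of distributions,
\begin{align}
\cof A:b&=\curl\curl q+\DD q,\label{linG}\\
\dd_1b_{2j}-\dd_2b_{1j}&=\Gamma^l_{1j}b_{2l}-\Gamma^l_{2j}b_{1l}+\DD q,\qquad j=1,2.\label{linC}
\end{align}
\end{lemma}

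\begin{proof}
By density we may assume that $V$ is smooth. For small $r$, the map $\psi+rV$ is locally a $C^3$ immersion. It satisfies \eqref{codazzi} and the Gauss equation $\det A=-\frac12\curl\curl g+\Phi(g,\nabla g)$, where $g$ is the metric and $\Phi$ is a smooth function. The derivatives of $g$ and $A$ with respect to $r$ at $r=0$ are $2q$ and $-b$. Differentiating both equations at $r=0$ gives the claim.
\end{proof}

\subsection{Resonance}

For $k\in\Z^2\setminus\{0\}$ set $\nu_k=k/|k|$ and
\[
a_k=A(\nu_k^\perp,\nu_k^\perp),\qquad Z_k=\{x\in\omega:a_k(x)=0\},\qquad P=\{x\in\omega:A(x)=0\}.
\]
Thus $P$ is the set of flat points, and $P\subset Z_k$.

\begin{lemma}\label{generic}
For all but countably many $R\in SO(2)$, the chart $\psi\circ R$ of $S$ satisfies $|Z_k\setminus P|=0$ for all $k$.
\end{lemma}

\begin{proof}
For a unit vector $\nu$ let $N_\nu=\{x\in\omega\setminus P:A(x)(\nu,\nu)=0\}$. Each point lies in at most four of these sets, so $\sum_\nu|N_\nu|\le4|\omega|$. Hence $|N_\nu|>0$ for at most countably many $\nu$. Only countably many rotations map some $\nu_k^\perp$ to one of these vectors.
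\end{proof}

When working with one fixed $k$, we rotate the coordinates so that $\nu_k=e_1$. In these \emph{adapted coordinates} $a_k=A_{22}$, and we write
\begin{equation}\label{adapted}
s=\frac{\e}{2\pi i|k|},\qquad E=e^{2\pi ik\cdot x/\e}=e^{x_1/s},\qquad \sa=(A_{11},2A_{12}).
\end{equation}
Note that $f^h\wtto f$ implies $\bar Ef^h\weak f_k$ in $L^2$.

\begin{definition}\label{tame}
The chart $\psi$ is \emph{tame} if $\psi\in C^\infty(\overline\omega;\R^3)$, $A\not\equiv0$, and each of the functions $K$ and $a_k$ vanishes either identically or only on a null set. In this case we set
\[
p=3\ \text{ if }K\not\equiv0,\qquad p=4\ \text{ if }K\equiv0.
\]
We call $k$ \emph{resonant} if $a_k\equiv0$. For resonant $k$ we define, in adapted coordinates,
\begin{equation}\label{defL}
L^k\phi=\begin{cases}-J\big(2\sigma\,\dd_2\phi+(\dd_2\sigma)\phi\big),\quad\sigma=A_{12}/J,&\text{if }p=3,\\[2pt]
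A_{11}\big(\dd_{22}\phi-\Gamma^2_{22}\dd_2\phi\big)&\text{if }p=4.\end{cases}
\end{equation}
\end{definition}

Every real analytic chart with $A\not\equiv0$ is tame. If $k$ is resonant, then $K=-\sigma^2\le0$, and $L^k$ differentiates only along the asymptotic curves $x_1=\mathrm{const}$.

\section{Elasticity framework and main results}\label{S3}

Let $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$. The stored energy $W:\Omega\times\Y\times\R^{3\times3}\to[0,\infty]$ is a Borel function. We use the following properties, all of which hold under the assumptions of \cite{HV}.
\begin{enumerate}[(W1)]
\item $W(x,t,y,RF)=W(x,t,y,F)$ for all $R\in SO(3)$.
\item $W(x,t,y,F)\ge c\dist^2(F,SO(3))$ for some $c>0$.
\item $W(x,t,y,\Id+G)=Q(x,t,y,G)+o(|G|^2)$ uniformly in $(x,t,y)$. Here $Q$ is a quadratic form in $G$ with bounded coefficients, which are continuous in $(x,t)$ for almost every $y$.
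\end{enumerate}
Then $Q$ depends only on $\sym G$ and is comparable to $|\sym G|^2$. For $M\in\R^{2\times2}_{\sym}$ let
\[
Q_2(x,t,y,M)=\min_{d\in\R^3}Q\big(x,t,y,\iota(M)+d\otimes n(x)\big).
\]

The shell is $S^h=\{\psi(x)+htn(x):(x,t)\in\Omega\}$. With $u^h\in H^1(S^h;\R^3)$ we associate
\[
y^h=u^h(\psi+htn),\qquad F^h=(\nabla u^h)(\psi+htn),\qquad V^h=\frac1h\Big(\int_Iy^h\,dt-\psi\Big),
\]
so that
\begin{equation}\label{chain}
F^h(\tau_j+ht\,\dd_jn)=\dd_jy^h,\qquad F^hn=h^{-1}\dd_ty^h.
\end{equation}
The elastic energy per unit thickness is
\[
\EE^h(u^h)=\int_\Omega W(x,t,x/\e,F^h)\,J_h\,dx\,dt,
\]
where $J_h=\det(\tau_1+ht\dd_1n,\tau_2+ht\dd_2n,n)=J+O(h)$.

Let $\mathcal B$ be the $L^2$-closure of $\{q_w:w\in H^1(\omega;\R^3)\}$. Let $\mathcal X$ be the set of pairs $(V,B)$ where $V\in H^2(\omega;\R^3)$ is an infinitesimal bending and $B\in\mathcal B$. We write $u^h\to(V,B)$ if
\[
y^h\to\psi\text{ in }H^1(\Omega),\qquad V^h\to V\text{ in }H^1(\omega),\qquad h^{-1}q_{V^h}\weak B\text{ in }L^2(\omega).
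\]
Compactness involves only (W2) and is known \cite[Theorem 2.1]{LMP}. If $\EE^h(u^h)\lesssim h^4$, then, after composing with rigid motions and passing to a subsequence, $u^h\to(V,B)$ for some $(V,B)\in\mathcal X$.

\begin{definition}
We say that $h^{-4}\EE^h$ \emph{$\Gamma$-converges} to $\II$ if the following hold for all $(V,B)\in\mathcal X$.
\begin{enumerate}[(i)]
\item (Lower bound.) If $u^h\to(V,B)$, then $\liminf_{h\to0}h^{-4}\EE^h(u^h)\ge\II(V,B)$.
\item (Recovery sequence.) There are $u^h\to(V,B)$ with $h^{-4}\EE^h(u^h)\to\II(V,B)$.
\end{enumerate}
\end{definition}

All our limits arise by minimizing one two-scale functional over different spaces of relaxation fields. For $\dot B,\dot b\in L^2(\omega;\dot L^2(\Y;\R^{2\times2}_{\sym}))$ set
\[
\mathcal F(V,B,\dot B,\dot b)=\int_\Omega\int_\Y Q_2\Big(x,t,y,B+\tfrac12(dV)^2+\dot B-t(b_V+\dot b)\Big)J\,dy\,dx\,dt .
\]

\begin{definition}\label{relax}
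Let $\Lambda=(\Lambda_k)_{k\neq0}$ be closed subspaces of $L^2(\omega;\CC)^2$. The space $\mathcal R(\Lambda)$ consists of all $(\dot B,\dot b)$ as above such that, for every $k\ne0$,
\[
\dot b_k=\phi_k\,\nu_k\otimes\nu_k\quad\text{and}\quad(\beta_k,\phi_k)\in\Lambda_k,\qquad\text{where }\beta_k=\dot B_k(\nu_k^\perp,\nu_k^\perp).
\]
The associated functional is $\min_{\mathcal R(\Lambda)}\mathcal F(V,B,\cdot,\cdot)$. We denote it by $\II_\loc(V,B)$ for the choice
\[
\Lambda_k^\loc=\{(\beta,\phi):\ \beta=0\text{ a.e. on }Z_k,\ \ \phi=0\text{ a.e. on }\omega\setminus Z_k\}.
\]
For tame $\psi$ and $\gamma\in[0,\infty]$, we denote it by $\II^{(p)}_\gamma(V,B)$ for the choice
\[
\Lambda^\gamma_k=\begin{cases}\{(\beta,\phi):\ L^k\phi=(2\pi i|k|)^p\gamma\beta\}&\text{if $k$ is resonant and }\gamma<\infty,\\ \Lambda_k^\loc&\text{otherwise.}\end{cases}
\]
The equation is understood in the sense of distributions in $\omega$, with no boundary condition.
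\end{definition}

We can now state the results. Recall that $h\ll\e^2$ is always assumed.

\begin{theorem}\label{T1}
Suppose that one of the following conditions holds:
\begin{enumerate}[(a)]
\item $\psi\in C^m$ with $3\le m<\infty$, and $h\gtrsim\e^{3-\frac1{m-1}}$;
\item $\psi\in C^3$, and $|Z_k\setminus\inte P|=0$ for all $k$;
\item $\psi\in C^\infty$, $|Z_k\setminus P|=0$ for all $k$, and $h\gtrsim\e^N$ for some $N$.
\end{enumerate}
Then $h^{-4}\EE^h$ $\Gamma$-converges to $\II_\loc$.
\end{theorem}

Case (a) has no geometric hypothesis, and case (b) has no lower bound on $h$. By Lemma \ref{generic}, the geometric hypothesis in (c) holds on every surface for all but countably many orientations of the lattice. The same is true of (b) whenever $|P\setminus\inte P|=0$.

\begin{theorem}\label{T2}
Let $W(y,F)=(2+\cos2\pi y_1)\dist^2(F,SO(3))$. For every $m\in\{3,4,\dots,\infty\}$ there is a graph $\psi\in C^m$ over a disc, with $K<0$ on $\overline\omega$, with the following property. If $h=\e^\alpha$, where
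\begin{equation}\label{alpha}
\alpha>3-\tfrac1{m-1}\ \text{ if }m<\infty,\qquad\alpha\ge3\ \text{ if }m=\infty,
\end{equation}
then $h^{-4}\EE^h$ does not $\Gamma$-converge to any functional.
\end{theorem}

Among the exponents $\alpha>2$, those in \eqref{alpha} are exactly the ones not covered by Theorem \ref{T1}(a).

\begin{theorem}\label{T3}
Let $\psi$ be tame and let $h/\e^p\to\gamma\in[0,\infty]$. If $p=3$, some $k$ is resonant and $K$ has a zero in $\overline\omega$, assume also that $h\gtrsim\e^N$ for some $N$. Then $h^{-4}\EE^h$ $\Gamma$-converges to $\II^{(p)}_\gamma$.
\end{theorem}

\begin{remark}
The constraints in $\Lambda^\loc$ are pointwise in $x$. They depend on $x$ only through the set $\{k:a_k(x)=0\}$, which takes countably many values. So one can minimize pointwise, and Fourier series give
\[
\II_\loc(V,B)=\int_\omega Q_\loc\big(x,B+\tfrac12(dV)^2,-b_V\big)J\,dx,
\]
\[
Q_\loc(x,q^1,q^2)=\inf\int_I\int_\Y Q_2\big(x,t,y,\,q^1+\sym\nabla_y\zeta+wA(x)+t(q^2-\nabla_y^2\varphi)\big)\,dy\,dt.
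\]
The infimum is over $\zeta\in\dot H^1(\Y;\R^2)$, $w\in\dot L^2(\Y)$ and $\varphi\in\dot H^2(\Y)$ with $\cof A(x):\nabla^2_y\varphi=0$. For definite $A$ this is the convex shell formula of \cite{HV}, and for $A=0$ it is the plate formula of \cite{NV}. Both situations fall under case (b).
\end{remark}

\begin{remark}
Let $\psi=(x_1,x_2,x_1x_2)$ on a disc and $W=\mu(y_1)\dist^2(F,SO(3))$. Let $\overline\mu$ and $\underline\mu$ be the arithmetic and harmonic means of $\mu$, and set $\|M\|^2=\int_\omega|\iota(M)|^2J$. By Jensen's inequality only the modes $k=(j,0)$ matter. For these, the kernel of $L^k$ consists of the functions $c(x_1)J$. Hence for $h\ll\e^3$ the limit is
\[
\underline\mu\,\big\|B+\tfrac12(dV)^2\big\|^2+\tfrac1{12}\Big(\overline\mu\,\|b_V\|^2-(\overline\mu-\underline\mu)\|\Pi b_V\|^2\Big),
\]
where $\Pi$ is the orthogonal projection onto the fields $c(x_1)J\,e_1\otimes e_1$. This projection is a weighted average over entire rulings. For $\e^3\ll h\ll\e^2$ the bending term has the same form, but with the pointwise projection onto $e_1\otimes e_1$.
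\end{remark}

\section{Two-scale limits of the strain and lower bound}\label{S4}

The first proposition is a version of the strain identification in \cite[Section 4]{HV}. We include a proof, which is short in our regime.

\begin{proposition}\label{reduction}
Let $u^h\to(V,B)$ and $\EE^h(u^h)\lesssim h^4$ along a sequence $h\to0$. Set $\tilde V^h=\rho_h*V^h$. Then there are $\dot B,\dot b\in L^2(\omega;\dot L^2(\Y;\R^{2\times2}_{\sym}))$ and a subsequence such that, on every $\omega'\Subset\omega$,
\begin{equation}\label{twoscale}
\tilde V^h\weak V\text{ in }H^2,\qquad h^{-1}q_{\tilde V^h}\wtto B+\dot B,\qquad b_{\tilde V^h}\wtto b_V+\dot b .
\end{equation}
Along this subsequence, $\liminf h^{-4}\EE^h(u^h)\ge\mathcal F(V,B,\dot B,\dot b)$.
\end{proposition}

\begin{proof}
In this proof $O(\cdot)$ refers to $L^2$-norms. By geometric rigidity \cite[Lemma 3.1]{LMP} there are $R^h\in H^1(\omega;SO(3))$ with $F^h-R^h=O(h^2)$ and $\nabla R^h=O(h)$. Set $\Xi^h=(R^h-\Id)/h$. Integrating \eqref{chain} over $I$ gives
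\begin{equation}\label{gradV}
\dd_jV^h=\Xi^h\tau_j+O(h).
\end{equation}
Since $R^hn=J^{-1}R^h\tau_1\wedge R^h\tau_2$, it follows that $\Xi^h$ is bounded in $H^1$. Hence $\Xi^h\tau_j\to\dd_jV$ in $L^4$. Moreover,
\begin{equation}\label{symXi}
\sym\Xi^h=-\tfrac h2(\Xi^h)^T\Xi^h=O(h).
\end{equation}

On $\omega'$, \eqref{gradV} and Lemma \ref{moll}(i) give
\[
\nabla^2\tilde V^h=O(1),\qquad \dd_j\tilde V^h-\Xi^h\tau_j=O(h),\qquad \tilde V^h-V^h=O(h^2).
\]
Apply Lemma \ref{ts}(i) to $(\tilde V^h-V^h)/h$ and to $\dd_i\tilde V^h-\Xi^h\tau_i$, and use \eqref{symXi}. This shows that
\[
h^{-1}(q_{\tilde V^h}-q_{V^h})\wtto0,\qquad (b_{\tilde V^h})_{ij}-n\cdot(\dd_j\Xi^h)\tau_i\wtto0\qquad\text{on }\omega'.
\]
The fields $h^{-1}q_{V^h}$ and $n\cdot(\dd_j\Xi^h)\tau_i$ are bounded in $L^2(\omega)$. Along a subsequence they converge two-scale on all of $\omega$, and their limits define $B+\dot B$ and $b_V+\dot b$. This proves \eqref{twoscale}.

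We may assume that $G^h=h^{-2}((R^h)^TF^h-\Id)\wtto G$. Then also $R^hG^h\wtto G$. The function $z^h=y^h-\psi-hV^h-htR^hn$ has mean zero in $t$, and $\dd_tz^h=O(h^3)$. So $z^h=O(h^3)$. By \eqref{chain},
\[
R^hG^h(\tau_j+ht\dd_jn)=h^{-1}(\dd_jV^h-\Xi^h\tau_j)+t(\dd_j\Xi^h)n+h^{-2}\dd_jz^h .
\]
The last term is bounded in $L^2$ because the others are. By Lemma \ref{ts}(i) it converges two-scale to zero, and so does $\dd_j\sym\Xi^h$. We multiply by $\tau_i$, symmetrize in $i,j$ and use \eqref{symXi} to obtain
\[
\tau_i\cdot(\sym G)\tau_j=\big(B+\dot B+\tfrac12(dV)^2-t(b_V+\dot b)\big)_{ij}.
\]
Let $\chi^h$ be the indicator function of $\{|G^h|\le h^{-1}\}$. Then $\chi^hG^h\wtto G$, and (W1) and (W3) give
\[
h^{-4}\EE^h(u^h)\ge\int_\Omega Q(x,t,x/\e,\chi^hG^h)J-o(1).
\]
Lemma \ref{ts}(ii) and the definition of $Q_2$ finish the proof.
\end{proof}

The hypotheses of Theorem \ref{T1} enter only through the next lemma. It will be used for both bounds.

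\begin{lemma}\label{cutoff}
Assume (a), (b) or (c), and fix $k$. There is a set $Z_k'\subset Z_k$ of full measure in $Z_k$ with the following property. For each compact $C\subset Z_k'$ there are $\eta^h\in C_c^\infty(\omega;[0,1])$, supported in a fixed compact subset of $\omega$, such that $\eta^h\to1_C$ in $L^2$ and
\begin{gather}
\e\|\nabla\eta^h\|_{L^\infty}+\e^2\|\nabla^2\eta^h\|_{L^\infty}\to0,\label{cut1}\\
\e^2\|a_k\eta^h\|_{L^2}+\e^3\|A\eta^h\|_{H^1}=o(h).\label{cut2}
\end{gather}
\end{lemma}

\begin{proof}
Let $C_r$ be the $r$-neighbourhood of $C$. Take $\eta^h$ equal to $1$ near $C$, supported in $C_r$, and with $|\nabla^j\eta^h|\lesssim r^{-j}$. If $\e\ll r\ll1$, only \eqref{cut2} remains to be checked. We use repeatedly that the gradient of a $C^1$ function vanishes almost everywhere on its zero set.

In case (a), let $Z_k'$ be the set where $a_k$ and its derivatives up to order $m-2$ vanish. Then $|a_k|\lesssim r^{m-2}$ on $C_r$. The left side of \eqref{cut2} is therefore at most a constant times
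\[
\e^3+(\e^2r^{m-2}+\e^3r^{-1})\,|C_r\setminus C|^{1/2}.
\]
For $r=\e^{1/(m-1)}$ this is $o(\e^{3-1/(m-1)})$, since $|C_r\setminus C|\to0$.

In the other cases take $r=\e^{1/2}$. In case (b), let $Z_k'=\inte P$; then $A\eta^h=0$ for small $h$. In case (c), let $Z_k'$ be the set where $A$ vanishes to infinite order; then $\|A\eta^h\|_{H^1}=O(r^j)$ for every $j$.
\end{proof}

\begin{proposition}\label{constraints}
Let $\dot B,\dot b$ be as in Proposition \ref{reduction}. For every $k\ne0$ we have $\dot b_k=\phi_k\nu_k\otimes\nu_k$ with $a_k\phi_k=0$. If (a), (b) or (c) holds, then also $\beta_k=0$ almost everywhere on $Z_k$.
\end{proposition}

\begin{proof}
Use adapted coordinates, and write $q^h=q_{\tilde V^h}$ and $b^h=b_{\tilde V^h}$. For $\chi\in C^1_c(\omega')$, integration by parts gives
\begin{equation}\label{Dq}
\Big|\int(\DD q^h)\chi\bar E\Big|\lesssim\frac h\e\|\chi\|_{L^2}+h\|\chi\|_{H^1}.
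\end{equation}
Test \eqref{linC} with $\chi\bar E$. Since $\dd_1\bar E=-\bar E/s$ and $\dd_2\bar E=0$, we find
\begin{equation}\label{b2j}
\Big|\int b^h_{2j}\,\chi\bar E\Big|\lesssim\e\|\chi\|_{H^1},\qquad j=1,2.
\end{equation}
Hence $\dot b_k=\phi_ke_1\otimes e_1$. Next we test \eqref{linG} with $\eta\bar E$, where $\eta\in C_c^\infty(\omega')$:
\begin{equation}\label{testG}
\int\big(a_kb^h_{11}-2A_{12}b^h_{12}+A_{11}b^h_{22}\big)\eta\bar E=\int q^h:\cof\nabla^2(\eta\bar E)+\int(\DD q^h)\eta\bar E .
\end{equation}
For fixed $\eta$ the right side is $O(h/\e^2)$, which tends to zero. So $a_k\phi_k=0$.

Now take $\eta=\eta^h$ from Lemma \ref{cutoff} and multiply \eqref{testG} by $s^2/h$. The left side tends to zero, by \eqref{b2j} with $\chi=A_{1j}\eta^h$ and by \eqref{cut2}. By \eqref{cut1},
\[
s^2\cof\nabla^2(\eta^h\bar E)-\eta^h\bar E\,e_2\otimes e_2\to0\quad\text{uniformly}.
\]
Together with \eqref{Dq}, this shows that the right side tends to $\int_C\beta_k$. Thus $\int_C\beta_k=0$ for all compact $C\subset Z_k'$.
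\end{proof}

For the lower bound in Theorem \ref{T1}, pass to a sequence realizing the lower limit, which we may assume finite. Propositions \ref{reduction} and \ref{constraints} bound it from below by $\mathcal F(V,B,\dot B,\dot b)$ with $(\dot B,\dot b)\in\mathcal R(\Lambda^\loc)$.

\section{Upper bound}\label{S5}

By a \emph{corrector} we mean a family $U^h:\omega\to\CC^3$ that is bounded in $W^{2,\infty}$ and tends to zero in $W^{1,\infty}$. The following lemma uses the ansatz of \cite{LMP,HV}.

\begin{lemma}\label{ansatz}
Let $(V,B)\in\mathcal X$, let $U^h$ be a real corrector with $h^{-1}q_{U^h}\weak B$ in $L^2$, and let $d\in C_c^\infty(\Omega\times\Y;\R^3)$. Then there are $u^h\to(V,B)$ with
\[
h^{-4}\EE^h(u^h)=\int_\Omega Q\big(x,t,x/\e,\iota(M^h)+d(x,t,x/\e)\otimes n\big)J+o(1),
\]
where $M^h=h^{-1}q_{U^h}+\frac12(dV)^2-t(b_V+b_{U^h})$.
\end{lemma}

\begin{proof}
Extend $V$ to $H^2(\R^2;\R^3)$ and set $V^h=\rho_h*V+U^h$ and $\Xi^h=\Xi_{V^h}$. Since $q_V=0$, Lemma \ref{moll} gives
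\[
h^{-1}(q_{V^h}-q_{U^h})\to0\text{ in }L^2,\qquad h\|V^h\|_{W^{2,\infty}}\to0 .
\]
Also $b_{V^h}-b_{U^h}\to b_V$ in $L^2$ and $\Xi^h\to\Xi_V$ in $L^4$. There is $d_0\in L^2(\omega;\R^3)$, which we extend by zero, such that
\[
\tfrac12\Xi_V^T\Xi_V=\iota\big(\tfrac12(dV)^2\big)+\sym(d_0\otimes n).
\]
Let $d^h=d(x,t,x/\e)-\rho_{\sqrt h}*d_0$, and let $z^h$ be its primitive in $t$ with mean zero on $I$. Define $u^h$ by
\[
y^h=\psi+hV^h+ht(n+h\Xi^hn)+h^3z^h .
\]
Its averaged displacement is $V^h$, and $u^h\to(V,B)$. By \eqref{chain}, $F^h=\Id+h\Xi^h+h^2H^h$, where
\[
H^hn=d^h,\qquad H^h(\tau_j+ht\dd_jn)=t(\dd_j\Xi^h)n+h\dd_jz^h .
\]
Here $H^h$ is bounded in $L^2$, and $h\dd_jz^h\to0$ in $L^2$. Both $h\Xi^h$ and $hH^h$ tend to zero uniformly. Differentiating $\tau_i\cdot\Xi^hn=-n\cdot\dd_iV^h$ and $n\cdot\Xi^hn=0$ gives
\[
\tau_i\cdot(\dd_j\Xi^h)n=-(b_{V^h})_{ij}-2\tau_i\cdot\iota(q_{V^h})\dd_jn,\qquad n\cdot(\dd_j\Xi^h)n=0.
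\]
Therefore, with errors that tend to zero in $L^2$,
\begin{align*}
\frac{(F^h)^TF^h-\Id}{2h^2}&=h^{-1}\sym\Xi^h+\tfrac12(\Xi^h)^T\Xi^h+\sym H^h+o(1)\\
&=\iota(M^h)+\sym\big(d(x,t,x/\e)\otimes n\big)+o(1).
\end{align*}
Since $F^h\to\Id$ uniformly, the claim follows from the polar decomposition, (W1) and (W3).
\end{proof}

A corrector \emph{generates} the pair $(\mathbf B,\mathbf b)$ if $h^{-1}q_{U^h}\stto\mathbf B$ and $b_{U^h}\stto\mathbf b$. Let $\mathcal G$ be the closure in $L^2(\omega\times\Y)$ of the set of generated pairs. It is a complex linear space. We call $(\beta,\phi)$ \emph{attainable at $k$} if
\[
e^{2\pi ik\cdot y}\big(\beta\,\nu_k^\perp\otimes\nu_k^\perp,\ \phi\,\nu_k\otimes\nu_k\big)\in\mathcal G .
\]
The attainable pairs form a closed subspace of $L^2(\omega;\CC)^2$.

In adapted coordinates, and for smooth $\zeta$, the corrector $hsE\zeta_l\tau^l$ generates the pair $e^{2\pi ik\cdot y}(\sym(e_1\otimes\zeta),0)$. Hence
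\begin{equation}\label{free}
e^{2\pi ik\cdot y}\big(\sym(\nu_k\otimes\zeta),0\big)\in\mathcal G\qquad\text{for all }\zeta\in L^2(\omega;\CC^2).
\end{equation}

\begin{proposition}\label{upper}
Suppose that, for every $k\ne0$, all elements of $\Lambda_k$ are attainable at $k$. Then for all $(V,B)\in\mathcal X$ and $(\dot B,\dot b)\in\mathcal R(\Lambda)$ there are $u^h\to(V,B)$ with $h^{-4}\EE^h(u^h)\to\mathcal F(V,B,\dot B,\dot b)$.
\end{proposition}

\begin{proof}
For smooth $w:\overline\omega\to\R^3$ the corrector $hw$ generates $(q_w,0)$. So $(B,0)\in\mathcal G$. By the hypothesis and \eqref{free}, each Fourier mode of $(\dot B,\dot b)$ lies in $\mathcal G$. Hence $(B+\dot B,\dot b)$ is the limit of generated pairs $(\mathbf B^j,\mathbf b^j)$. Taking real parts, we may assume that the correctors are real.

Let $d\in L^2(\Omega\times\Y;\R^3)$ be the pointwise minimizer in the definition of $Q_2$ for the integrand of $\mathcal F$. Choose $d^j\in C_c^\infty$ with $d^j\to d$ in $L^2$. Lemmas \ref{ansatz} and \ref{ts}(ii) give $u^{j,h}\to(V,\int_\Y\mathbf B^jdy)$ with
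\[
\lim_{j\to\infty}\lim_{h\to0}h^{-4}\EE^h(u^{j,h})=\mathcal F(V,B,\dot B,\dot b).
\]
The numbers $\lim_h\|h^{-1}q_{V^{j,h}}\|_{L^2}=\|\mathbf B^j\|_{L^2}$ are bounded, and the weak topology is metrizable on bounded sets. A diagonal choice $j=j(h)$ proves the claim.
\end{proof}

The next lemma completes the proof of Theorem \ref{T1}.

\begin{lemma}\label{attain}
If $\beta=0$ on $Z_k$, then $(\beta,0)$ is attainable at $k$. If (a), (b) or (c) holds and $\phi=0$ outside $Z_k$, then $(0,\phi)$ is attainable at $k$.
\end{lemma}

\begin{proof}
For smooth $\eta$, the field $hE\eta n$ is $O(h/\e^2)$ in $W^{2,\infty}$. By \eqref{split} it generates $e^{2\pi ik\cdot y}(\eta A,0)$. By \eqref{free}, $(a_k\eta,0)$ is attainable. The functions $a_k\eta$ are dense in $L^2(\omega\setminus Z_k)$, which proves the first claim.

For the second claim, take $C$ and $\eta^h$ as in Lemma \ref{cutoff} and set
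\[
c^h=\rho_\e*(\sa\eta^h),\qquad U^h=E\big(s^2\eta^hn-s^3c^h_l\tau^l\big).
\]
We have $|\nabla^jc^h|\lesssim\e^{-j}$. With \eqref{cut1} and \eqref{bw}, this shows that $U^h$ is a corrector and that $b_{U^h}-\eta^hE\,e_1\otimes e_1\to0$ uniformly. Since $A=\sym(e_1\otimes\sa)+a_ke_2\otimes e_2$, formula \eqref{split} gives
\[
\bar Eq_{U^h}=s^2a_k\eta^h\,e_2\otimes e_2+s^2\sym\big(e_1\otimes(\sa\eta^h-c^h)\big)-s^3Dc^h .
\]
The $L^2$-norm of this is bounded by a constant times the left side of \eqref{cut2}, so it is $o(h)$. Thus $(0,1_C)$ is attainable. The functions $1_C$ span a dense subspace of $L^2(Z_k)$.
\end{proof}

\section{Resonant shells}\label{S6}

We now prove Theorem \ref{T3}. By Propositions \ref{reduction}, \ref{constraints} and \ref{upper}, we must show two things for each $k$: that $(\beta_k,\phi_k)\in\Lambda^\gamma_k$, and that every element of $\Lambda_k^\gamma$ is attainable.

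If $k$ is not resonant, then $|Z_k|=0$. Both facts then follow from the first parts of Proposition \ref{constraints} and Lemma \ref{attain}. So we fix a resonant $k$, use adapted coordinates, and write $L=L^k$.

\subsection{The amplitude equation}

Set $\sT v=((Dv)_{11},2(Dv)_{12})$. For a displacement $U=E(v_l\tau^l+s^2\phi n)$ and $q=q_U$, formula \eqref{split} becomes
\begin{equation}\label{ampl}
\bar E\,(q_{11},2q_{12})=s^{-1}v+\sT v+s^2\sa\phi,\qquad\bar Eq_{22}=(Dv)_{22}.
\end{equation}
Eliminating $v$ leads to the differential operators
\[
L_{j+3}\phi=-\big(D(-\sT)^j(\sa\phi)\big)_{22},\qquad j\ge0 .
\]

\begin{lemma}\label{Lp}
We have $L_p=L$. If $p=4$, then $L_3=0$, $A_{12}=\Gamma^1_{22}=0$, $\dd_2A_{11}=\Gamma^1_{12}A_{11}$, and $A_{11}\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
By definition, $-L_3\phi=2(\dd_2-\Gamma^2_{22})(A_{12}\phi)-\Gamma^1_{22}A_{11}\phi$. Since $A_{22}=0$, equation \eqref{codazzi} with $j=2$ reads
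\[
\Gamma^1_{22}A_{11}=\dd_2A_{12}+(\Gamma^1_{12}-\Gamma^2_{22})A_{12}.
\]
We insert this and use $\Gamma^1_{12}+\Gamma^2_{22}=\dd_2\log J$. The result is the first line of \eqref{defL}.

If $K\equiv0$, then $A_{12}=0$, so $L_3=0$. By tameness, $A_{11}=a_{k^\perp}$ is nonzero almost everywhere. Hence \eqref{codazzi} gives $\Gamma^1_{22}=0$ and $\dd_2A_{11}=\Gamma^1_{12}A_{11}$. Consequently,
\begin{align*}
L_4\phi&=(\dd_2-\Gamma^2_{22})(\dd_2-2\Gamma^1_{12})(A_{11}\phi)\\
&=A_{11}\Big(\dd_{22}\phi-\Gamma^2_{22}\dd_2\phi-\big(\dd_2\Gamma^1_{12}+(\Gamma^1_{12})^2-\Gamma^2_{22}\Gamma^1_{12}\big)\phi\Big).
\end{align*}
As $\Gamma^1_{22}=0$, the factor multiplying $\phi$ inside the bracket is a component of the Riemann tensor. It therefore vanishes.
\end{proof}

\begin{proposition}
In the situation of Proposition \ref{reduction}, $(\beta_k,\phi_k)\in\Lambda^\gamma_k$.
\end{proposition}

\begin{proof}
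In this proof, $O(\cdot)$ and $o(\cdot)$ are meant after testing with any fixed function in $C_c^\infty(\omega)$. Such estimates are preserved by differential operators with smooth coefficients.

Write $\tilde V^h=E(v^h_l\tau^l+s^2\phi^hn)$. Then $v^h=O(1)$ and $\phi^h=O(\e^{-2})$. By \eqref{twoscale}, and by \eqref{bw} applied to $\tilde V^h-V$,
\[
\phi^h+2s\dd_1\phi^h+s^2\dd_{11}\phi^h=\bar E\,\dd_{11}(n\cdot\tilde V^h)=\phi_k+o(1).
\]
This yields successively $\phi^h=O(\e^{-1})$, $\phi^h=O(1)$ and $\phi^h=\phi_k+o(1)$.

The first equation in \eqref{ampl} gives $v^h=-s^3\sa\phi^h-s\sT v^h+O(\e h)$. Substituting this identity into itself repeatedly, we get
\[
v^h=-s^3\sa\phi^h+s^4\sT(\sa\phi^h)+O(\e h+\e^5).
\]
The second equation in \eqref{ampl} and Lemma \ref{Lp} now show that
\[
h\big(\beta_k+o(1)\big)=s^p\big(L\phi_k+o(1)\big).
\]
If $\gamma<\infty$, divide by $s^p$. If $\gamma=\infty$, divide by $h$ to find $\beta_k=0$.
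\end{proof}

\subsection{Density of smooth amplitudes}

By a \emph{strip} we mean a subset of $\omega$ of the form
\[
\Sigma=\{x_1\in T,\ f_-(x_1)<x_2<f_+(x_1)\},
\]
where $T$ is an open interval, $f_\pm$ are $C^1$ functions with graphs in $\dd\omega$, and $f_-<c_\Sigma<f_+$ for a constant $c_\Sigma$. The critical values of $x_1|_{\dd\omega}$ form a compact null set. Hence, up to a null set, $\omega$ is a countable disjoint union of strips.

The closed vertical sections of a strip are called \emph{segments}. A segment is \emph{regular} if the leading coefficient of $L$ has no zero on it. This is an open condition on $x_1$. Let $\mathcal A_\Sigma$ be the space of functions in $C^\infty(\overline\omega)$ that are supported in a compact union of regular segments of $\Sigma$. This space is invariant under all $L_j$. Solving an ordinary differential equation with zero data at $x_2=c_\Sigma$ shows that
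\begin{equation}\label{onto}
L\mathcal A_\Sigma=\mathcal A_\Sigma .
\end{equation}

\begin{lemma}\label{density}
\begin{enumerate}[(i)]
\item $C^\infty(\overline\omega)$ is dense in $\{\phi\in L^2:L\phi\in L^2\}$ for the graph norm.
\item $L\,C^\infty(\overline\omega)$ is dense in $L^2(\omega)$.
\item The spaces $\mathcal A_\Sigma\cap\ker L$ span a dense subspace of $\{\phi\in L^2:L\phi=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the one dimensional versions of (i) and (ii) on almost every segment, with polynomials in place of smooth functions. On a regular segment they are clear, since $L$ has domain $H^{p-2}$ and is onto. If $p=4$, almost every segment is regular, by Lemma \ref{Lp}.

By tameness, it remains to consider $p=3$ and a segment on which the zero set of $\sigma$ is nonempty and null. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. If $\phi,L\phi\in L^2$, then $\phi_\delta=\chi(\sigma/\delta)\phi$ belongs to $H^1$, and
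\[
L\phi_\delta=\chi(\sigma/\delta)L\phi-2J(\dd_2\sigma)\,\frac\sigma\delta\,\chi'(\sigma/\delta)\,\phi .
\]
By dominated convergence, $\phi_\delta\to\phi$ in the graph norm as $\delta\to0$. This gives (i).

A solution of $L\phi=0$ is a multiple of $|\sigma|^{-1/2}$ on each component of $\{\sigma\ne0\}$. Each component has an endpoint where $\sigma=0$, and $|\sigma|^{-1}$ is not integrable there. So $L$ has trivial kernel in $L^2$ on such a segment. The operator $J^{-1}L$ is formally skew. Hence, if $\eta$ is orthogonal to the range of $L$, then $L(J\eta)=0$ and so $\eta=0$. This gives (ii).

To pass to $\omega$, consider an element orthogonal to the subspace in (i) or (ii). Test it with the functions $1_\Sigma\,\chi(x_1)x_2^j$, where $\chi\in C_c^\infty(T)$ and $j\ge0$. These belong to $C^\infty(\overline\omega)$. By Fubini's theorem and the one dimensional statements, the element vanishes on almost every segment.

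For (iii), an element of the kernel vanishes on almost every segment that is not regular. On the regular segments of a strip it equals $\sum_jc_j(x_1)\phi^j$, where $(\phi^j)$ is the smooth fundamental system normalized at $x_2=c_\Sigma$ and $c_j\in L^2_\loc$. It remains to cut off and mollify the $c_j$.
\end{proof}

\subsection{Construction of the correctors}

\begin{proposition}
Under the assumptions of Theorem \ref{T3}, every element of $\Lambda^\gamma_k$ is attainable at $k$.
\end{proposition}

\begin{proof}
For $\phi\in C^\infty(\overline\omega)$ and $N\ge3$ define
\[
U_N[\phi]=E(v_l\tau^l+s^2\phi n),\qquad v=-\sum_{j=0}^{N-1}s^{j+3}(-\sT)^j(\sa\phi).
\]
This is a corrector, and $b_{U_N[\phi]}=\phi E\,e_1\otimes e_1+O(\e)$. By \eqref{ampl}, $q=q_{U_N[\phi]}$ satisfies
\begin{equation}\label{wkb}
\bar E(q_{11},2q_{12})=s^{N+2}(-\sT)^N(\sa\phi),\qquad\bar Eq_{22}=\sum_{j=p}^{N+2}s^jL_j\phi .
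\end{equation}
In particular, $q=s^pE(L\phi)\,e_2\otimes e_2+O(\e^{p+1})$ uniformly.

\emph{The case $\gamma\in(0,\infty]$.} The corrector $U_3[\phi]$ shows that $((2\pi i|k|)^{-p}\gamma^{-1}L\phi,\phi)$ is attainable, where $\infty^{-1}=0$. These pairs are dense in $\Lambda_k^\gamma$. For finite $\gamma$ this is Lemma \ref{density}(i).

\emph{The case $\gamma=0$.} Now $\Lambda^0_k=L^2\times\ker L$. Since $hs^{-p}\to0$, the corrector $hs^{-p}U_3[\phi]$ shows that $(L\phi,0)$ is attainable. By Lemma \ref{density}(ii), so is every pair $(\beta,0)$.

By Lemma \ref{density}(iii), it remains to attain $(0,\phi_0)$ for $\phi_0\in\mathcal A_\Sigma\cap\ker L$. Using \eqref{onto}, choose $\phi_1,\dots,\phi_N\in\mathcal A_\Sigma$ with
\[
L\phi_l=-\sum_{j=1}^lL_{p+j}\phi_{l-j}.
\]
Set $U^h=U_N[\sum_{l=0}^Ns^l\phi_l]$ and $f=q_{U^h}$. Then $b_{U^h}=\phi_0E\,e_1\otimes e_1+O(\e)$, the entries of $f$ lie in $\mathcal A_\Sigma$, and \eqref{wkb} gives
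\[
\|f\|_{C^j}\lesssim\e^{N+2-j}\qquad\text{for all }j.
\]
If $h$ is bounded below by a power of $\e$, we take $N$ so large that $f=o(h)$, and we are done.

Otherwise $p=4$, or $K<0$ on $\overline\omega$. In both cases we construct $\hat U=v_l\tau^l+wn$ with
\begin{equation}\label{exact}
q_{\hat U}=f,\qquad\|\hat U\|_{C^2}\lesssim\|f\|_{C^4}.
\end{equation}
As $\|f\|_{C^4}\to0$, the exact infinitesimal bendings $U^h-\hat U$ then attain $(0,\phi_0)$, however small $h$ is.

If $p=4$, we solve successively
\begin{gather*}
(\dd_2-\Gamma^2_{22})v_2=f_{22},\qquad(\dd_2-2\Gamma^1_{12})v_1=2f_{12}-\dd_1v_2+2\Gamma^2_{12}v_2,\\
A_{11}w=f_{11}-(Dv)_{11},
\end{gather*}
with $v=0$ at $x_2=c_\Sigma$. All these functions are supported in a fixed compact union of regular segments, on which $A_{11}\ne0$. This proves \eqref{exact}.

If $K<0$ on $\overline\omega$, then $A_{12}$ has no zero. Set $w=(f_{12}-(Dv)_{12})/A_{12}$ and $r=A_{11}/(2A_{12})$. The remaining equations are
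\[
(Dv)_{22}=f_{22},\qquad(Dv)_{11}-2r(Dv)_{12}=f_{11}-2rf_{12}.
\]
In the unknowns $v_2$ and $\hat v=v_1-rv_2$ they take the diagonal form
\[
\dd_2v_2=\ell_1(v_2,\hat v,f),\qquad(\dd_1-r\dd_2)\hat v=\ell_2(v_2,\hat v,f),
\]
where $\ell_1,\ell_2$ are linear forms with smooth coefficients. Extend $r$, these coefficients and $f$ to $\R^2$ with compact support, using a bounded extension operator in $C^3$ for $f$. For $c>\sup|r|$, the function $x_2+cx_1$ increases at a uniform rate along both characteristic fields. The Cauchy problem with zero data on one of its level lines is therefore globally solvable by integration along characteristics, and $\|v\|_{C^3(\overline\omega)}\lesssim\|f\|_{C^3}$. This gives \eqref{exact}.
\end{proof}

Theorem \ref{T3} is proved.

\section{Shells without a limit}\label{S7}

The surface in Theorem \ref{T2} is built from a function $\theta$ with two opposite properties. Along one sequence of frequencies $\lambda$, the function $e^{i\lambda\theta}$ keeps a coherent phase on a set of positive measure. Along another sequence it averages to zero on short intervals.

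\begin{lemma}\label{cantor}
Let $m\in\{3,4,\dots,\infty\}$. There are $\theta\in C^{m-1}(\R)$ and a compact set $C\subset[0,1]$ with $|C|>0$ such that $\theta'=\theta''=0$ on $C$, $\theta'>0$ on $[0,1]\setminus C$, and the following hold.
\begin{enumerate}[(i)]
\item There are integers $M_j\to\infty$ with $M_j\theta(C)\subset\Z+[0,\frac13]$.
\item For every $\alpha$ as in \eqref{alpha} there are $\lambda_j\to\infty$ and $\ell_j\to0$ with $\ell_j\lambda_j^{3-\alpha}\to0$ and
\[
\int_0^1\Big|\frac1{\ell_j}\int_\xi^{\xi+\ell_j}e^{i\lambda_j\theta(r)}dr\Big|^2d\xi\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $[0,1]$. At step $j\ge1$, remove from each of the $2^{j-1}$ remaining intervals its open middle part of length $g_j=2^{-j}j^{-2}$. The resulting Cantor set $C$ has measure $1-\pi^2/12>0$. Put
\[
M_j=2^{(m-1)j+\lfloor\sqrt j\rfloor}\ \text{ if }m<\infty,\qquad M_j=4^{j^2}\ \text{ if }m=\infty .
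\]
Each ratio $M_{j+1}/M_j$ is an integer and is at least $4$. Hence
\[
\Delta_j=M_j^{-1}-\sum_{l>j}M_l^{-1}\in\big[\tfrac23M_j^{-1},M_j^{-1}\big].
\]
Let $H$ be smooth, with $H=0$ on $(-\infty,0]$, $H=1$ on $[1,\infty)$ and $H'>0$ on $(0,1)$. Define
\[
\theta=\sum_j\theta_j,\qquad\theta_j(r)=\Delta_j\sum_aH\big((r-a)/g_j\big),
\]
where $a$ runs over the left endpoints of the gaps of step $j$. Then $|\theta_j|\le2^j/M_j$, and $|\theta_j^{(l)}|\le c_l\,g_j^{-l}/M_j$ for $l\ge1$. These bounds are summable in $j$ for each $l\le m-1$. So $\theta\in C^{m-1}$, and its derivatives have the stated properties.

A telescoping sum shows that $\theta$ increases by $\sum_{l>j}M_l^{-1}$ over each interval remaining after step $j$. Therefore $\theta(r)=\sum_j\delta_j/M_j$ for $r\in C$, where $\delta_j\in\{0,1\}$ records the choice of left or right at step $j$. This proves (i).

For (ii), let
\[
\mathfrak m(d)=\min\{|\theta(r)-\theta(r')|:r,r'\in C,\ |r-r'|\ge d\}>0 .
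\]
We claim that there are $d=d(T)$ and $\ell=\ell(T)$ such that, as $T\to\infty$,
\begin{equation}\label{scales}
T^{-1}\ll d\ll\ell\ll1,\qquad T\mathfrak m(d)\to\infty,\qquad\ell\,T^{3-\alpha}\to0 .
\end{equation}
If $\alpha\ge3$, let $d\to0$ slowly and take $\ell=\sqrt d$. Otherwise $m<\infty$. Two points of $C$ that are first separated at step $j$ satisfy $|r-r'|\le2^{1-j}$ and $|\theta(r)-\theta(r')|\ge\Delta_j$. So $\mathfrak m(d)\ge c_\kappa d^\kappa$ for every $\kappa>m-1$. We can then take $\ell=T^{-a}$ and $d=T^{-a'}$ with $3-\alpha<a<a'<1/(m-1)$. This proves the claim.

Expanding the square and integrating in $\lambda$ gives
\[
\frac1T\int_T^{2T}\Big|\frac1\ell\int_\xi^{\xi+\ell}e^{i\lambda\theta}\Big|^2d\lambda\le\frac1{\ell^2}\iint_{[\xi,\xi+\ell]^2}\min\Big\{1,\frac2{T|\theta(r)-\theta(r')|}\Big\}\,dr\,dr'.
\]
Pairs with $|r-r'|<d$ contribute at most $2d/\ell$. If $\xi$ lies in a gap, then $\theta'(\xi)>0$ and the other pairs contribute $O(1/(Td))$. If $\xi$ is a density point of $C$, they contribute at most
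\[
\frac{2\,|[\xi,\xi+\ell]\setminus C|}\ell+\frac2{T\mathfrak m(d)} .
\]
By \eqref{scales}, the right side of the inequality tends to zero for almost every $\xi\in[0,1]$. It is bounded by $1$, so its integral over $\xi$ tends to zero. We obtain (ii) by choosing a suitable $\lambda\in[T,2T]$ for each integer $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\omega$ be the disc with centre $(0,\frac12)$ and radius $\frac12$, and let
\[
\psi(x)=(x,f(x)),\qquad f(x)=x_1x_2+2\int_0^{x_2}\theta .
\]
Then $\psi\in C^m$ and $\det\nabla^2f=-1$, so $K<0$. With $\mu(y)=2+\cos2\pi y_1$ we have $Q(y,G)=\mu|\sym G|^2$ and $Q_2(y,M)=\mu|\iota(M)|^2$.

\emph{Step 1: displacements of the graph.} Put $X=\dd_2-\theta'(x_2)\dd_1$ and $\varphi=x_1+\theta(x_2)$, so that $X\varphi=0$. Let $U=(U_1,U_2,\zeta)$ and $q=q_U=\sym(\nabla(U_1,U_2)+\nabla f\otimes\nabla\zeta)$. Direct computation gives
\begin{gather}
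\curl\curl q=-\cof\nabla^2f:\nabla^2\zeta=2X\dd_1\zeta,\label{g1}\\
\dd_{ij}U_l=\dd_iq_{jl}+\dd_jq_{il}-\dd_lq_{ij}-\dd_lf\,\dd_{ij}\zeta-\dd_{ij}f\,\dd_l\zeta .\label{g2}
\end{gather}
Since $n=J^{-1}(-\nabla f,1)$ and $\Gamma^l_{ij}=J^{-2}\dd_{ij}f\,\dd_lf$, equation \eqref{g2} implies
\begin{equation}\label{g3}
b_U=J\nabla^2\zeta+\DD q .
\end{equation}

On the disc, $\curl\curl=0$ characterizes symmetrized gradients. So by \eqref{g1}, if $\zeta\in C^2$ and a smooth field $q$ satisfy $\curl\curl q=2X\dd_1\zeta$, then $\zeta$ is the third component of some $U$ with $q_U=q$. We normalize $(U_1,U_2)$ and the skew part of its gradient to vanish at the centre. Then \eqref{g2} gives $\|U\|_{C^2}\lesssim\|\zeta\|_{C^2}+\|q\|_{C^1}$.

For polynomial $q$, such a $\zeta$ is found by two integrations in the coordinates $(\varphi,x_2)$. Hence $\mathcal B=L^2(\omega;\R^{2\times2}_{\sym})$. Moreover, every smooth function of $\varphi$ is the third component of an infinitesimal bending.

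Let $V$ be the infinitesimal bending with third component $\varphi^2/2$, and set
\[
B=-\tfrac12(dV)^2,\qquad e_0=\frac16\int_\omega|\iota(b_V)|^2J .
\]
Then $(V,B)\in\mathcal X$. On $\{x_2\in C\}$ we have $\nabla\varphi=e_1$ and, by \eqref{g3}, $b_V=Je_1\otimes e_1$.

\emph{Step 2: energy below $e_0$ along $\e=1/M_j$.} Let $\lambda=2\pi/\e$ and $\delta>0$. Let $U_0^h$ be the normalized infinitesimal bending with third component $\delta\lambda^{-2}\cos(\lambda\varphi-\frac\pi3)$. It is bounded in $C^2$. Any $C^1$-limit point has $q=0$ and zero third component, so it vanishes by the normalization. Thus $U_0^h$ is a corrector. By \eqref{g3},
\[
b_{U_0^h}=-\delta J\cos(\lambda\varphi-\tfrac\pi3)\,\nabla\varphi\otimes\nabla\varphi+O(\e).
\]
Choose smooth $w^h$ with $q_{w^h}\to B$ in $L^2$ and $h\|w^h\|_{C^2}\to0$. Apply Lemma \ref{ansatz} to $U_0^h+hw^h$ with $d=0$. This gives $u^h\to(V,B)$ with
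\[
h^{-4}\EE^h(u^h)\le e_0-\frac\delta6\int_\omega(2+\cos\lambda x_1)\cos(\lambda\varphi-\tfrac\pi3)\,\varpi\,dx+c\delta^2+o(1).
\]
Here $c$ is independent of $\delta$, and $\varpi=J^2\iota(b_V):\iota(\nabla\varphi\otimes\nabla\varphi)$ is continuous and positive on $\{x_2\in C\}$.

The factor in front of $\varpi$ equals $\frac12\cos(\lambda\theta(x_2)-\frac\pi3)$, up to terms that oscillate in $x_1$ and converge weakly to zero. On $\{x_2\notin C\}$ this function also converges weakly to zero, because $\theta'>0$ in the gaps. On $\{x_2\in C\}$ it is at least $\frac14$, by Lemma \ref{cantor}(i). For a small fixed $\delta$ we conclude that
\begin{equation}\label{low}
\limsup h^{-4}\EE^h(u^h)<e_0\qquad\text{along }\e=1/M_j .
\end{equation}

\emph{Step 3: energy at least $e_0$ along $\e=2\pi/\lambda_j$.} Write $\lambda=\lambda_j$ and $\ell=\ell_j$. Let $u^h\to(V,B)$ with $\EE^h(u^h)\lesssim h^4$ along a subsequence of these values, and apply Proposition \ref{reduction}. We claim that $\dot b_k=0$ for $k=(1,0)$.

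Let $z^h=\dd_{11}\tilde V^h_3$. It is bounded in $L^2_\loc$. By \eqref{g3} and \eqref{Dq}, $e^{-i\lambda x_1}z^h\weak\phi_k/J$ locally. By \eqref{g1},
\begin{equation}\label{transport}
2Xz^h=\dd_1\curl\curl q_{\tilde V^h}.
\end{equation}
The field $X$ is divergence free, and its flow is
\[
\Phi_r(x)=\big(x_1+\theta(x_2)-\theta(x_2+r),\ x_2+r\big).
\]
For $\eta\in C_c^\infty(\omega)$ set
\[
G=\eta e^{-i\lambda x_1},\qquad G_\ell=\frac1\ell\int_0^\ell G\circ\Phi_r\,dr,\qquad\Psi=-\int_0^\ell\Big(1-\frac r\ell\Big)G\circ\Phi_r\,dr .
\]
For large $j$ these functions are supported in a fixed compact subset of $\omega$, and $X\Psi=G-G_\ell$. Since $\theta\in C^2$, we have $|\nabla^2\dd_1\Psi|\lesssim\ell\lambda^3$. Testing \eqref{transport} with $\Psi$ therefore gives
\[
\Big|\int z^hG\Big|\lesssim\|G_\ell\|_{L^2}+h\ell\lambda^3 .
\]
Furthermore,
\[
|G_\ell(x)|\lesssim\ell+\Big|\frac1\ell\int_{x_2}^{x_2+\ell}e^{i\lambda\theta}\Big|,\qquad h\ell\lambda^3\lesssim\ell\lambda^{3-\alpha}.
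\]
By Lemma \ref{cantor}(ii), $\int z^hG\to0$. So $\phi_k=0$, and the claim follows from the first part of Proposition \ref{constraints}.

Since $\dot b$ is real and has mean zero, the claim gives $\int_\Y\mu\,\dot b\,dy=0$. Hence
\[
\liminf h^{-4}\EE^h(u^h)\ge\frac1{12}\int_\omega\int_\Y\mu\,|\iota(b_V+\dot b)|^2J\ge e_0 .
\]

\emph{Step 4: conclusion.} Suppose that a $\Gamma$-limit $\II$ exists. Applying Step 3 to a recovery family for $(V,B)$ gives $\II(V,B)\ge e_0$. Now replace the members of this family with $\e=1/M_j$ by the deformations from Step 2. The lower bound and \eqref{low} give $\II(V,B)<e_0$, a contradiction.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}\label{ts}
\begin{enumerate}[(i)]
\item Let $j\in\{1,2\}$. If $\|f^h\|_{L^2}=o(\e)$ and $\dd_jf^h$ is bounded in $L^2$, then $\dd_jf^h\wtto0$.
\item If $G^h\wtto G$ on $\Omega$, then
\[
\liminf_{h\to0}\int_\Omega Q(x,t,x/\e,G^h)J\ge\int_\Omega\int_\Y Q(x,t,y,G)J .
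\]
If $G^h\stto G$, the integrals on the left converge to the right side.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate by parts against a smooth oscillating test function, whose gradient is $O(1/\e)$. Part (ii) is standard, see \cite{All,Vis} and \cite[Sections 4 and 5]{HV}.
\end{proof}

\begin{lemma}\label{moll}
\begin{enumerate}[(i)]
\item If $f$ is of class $H^1$ on the $r$-neighbourhood of $\omega'$, then
\[
\|\rho_r*f-f\|_{L^2(\omega')}\le r\sup_{|z|\le r}\|\nabla f(\cdot-z)-\nabla f\|_{L^2(\omega')}.
\]
In particular, $\|\rho_r*f-f\|_{L^2}=o(r)$ for fixed $f\in H^1(\R^2)$.
\item If $f\in L^2(\R^2)$, then $r\|\rho_r*f\|_{L^\infty}\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho_r$ is even,
\[
(\rho_r*f-f)(x)=-\int\!\!\int_0^1\rho_r(z)\big(\nabla f(x-\vartheta z)-\nabla f(x)\big)\cdot z\,d\vartheta\,dz,
\]
which gives (i). For (ii), use $r|\rho_r*f(x)|\lesssim\|f\|_{L^2(B_r(x))}$ and the absolute continuity of the integral.
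\end{proof}

\end{document}
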